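\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{wigner}{Wigner's theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\E{{\mathcal E}(H)}
\def\PP{{\mathcal P}_1(H)}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Order and coexistence preservers]{A short proof of Moln\'ar's theorem on the order and coexistence of Hilbert space effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Moln\'ar, every bijection of the Hilbert space effect
algebra which preserves order and coexistence in both directions is
implemented by a unitary or antiunitary operator. We give a short proof,
valid in every dimension greater than one, in which the only quoted
result is Wigner's theorem. It rests on a $2\times 2$ determinant and on
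Cauchy's additive equation.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}

In the quantum theory of measurement, a possibly unsharp yes--no
experiment is represented by an effect, that is, by an operator $E$ on a
complex Hilbert space $H$ with $0\leq E\leq I$ (see \cite{Kraus,Ludwig}).
We write $\E$ for the set of all effects. Its symmetries have been
studied with respect to several physically meaningful structures. The
classical result is Ludwig's theorem \cite[Section V.5]{Ludwig} (see also
\cite{CVLL}, and \cite{MP} for the two-dimensional case): a bijection of
$\E$ which preserves the order in both directions and commutes with the
map $E\mapsto I-E$ is a conjugation by a unitary or antiunitary operator.

Moln\'ar found that the second hypothesis can be replaced by the
preservation of coexistence, the relation which says that two effects can
be measured together. Effects $E$ and $F$ are called coexistent if
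\[
E=A+C, \qquad F=B+C, \qquad A+B+C\leq I
\]
for some $A,B,C\in\E$. His result \cite[Theorem 1]{Molnar} is the case
$\dim H\geq 3$ of the following statement.

\begin{theorem}\label{T:main}
Let $H$ be a complex Hilbert space with $\dim H\geq 2$. Suppose that
$\phi:\E\to\E$ is a bijection such that, for all $E,F\in\E$,
\[
E\leq F \Longleftrightarrow \phi(E)\leq\phi(F)
\]
and
\[
E,F \text{ are coexistent} \Longleftrightarrow
\phi(E),\phi(F) \text{ are coexistent}.
\]
Then there is a unitary or antiunitary operator $U$ on $H$ with
\[
\phi(E)=UEU^* \qquad (E\in\E).
\]
\end{theorem}

Several proofs are known. The original one applies the fundamental
theorem of projective geometry, identifies $\phi$ with a functional
calculus by means of finite rank approximation, and ends with an appeal
to Ludwig's theorem. Geh\'er and \v Semrl \cite{GS} also reduce the
statement to Ludwig's theorem, in all dimensions, after determining when
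two effects are coexistent with the same effects. One may also start from
\v Semrl's description of all order automorphisms of $\E$
\cite{Semrl12,Semrl13}, for which a simpler proof by projective geometry
was recently given in \cite{Semrl26}.

The proof closest to ours is Moln\'ar's second one
\cite[Corollary 5]{Molnar2}, which adapts the method of Moln\'ar and
P\'ales \cite{MP} and already covers $\dim H=2$. There one shows that
$\phi$ preserves the scalar effects and hence, by the theory of strength
functions \cite{BG}, zero products. Next, the order automorphisms which
preserve zero products are classified. This is done by computing them on
effects of rank two, solving a Pexider equation and applying Wigner's
theorem. A one-parameter family of maps remains, and a further argument
with coexistence eliminates the parameter.

The aim of this note is to prove Theorem~\ref{T:main} directly, with no
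intermediate classification. Let $\PP$ be the set of all rank-one
projections on $H$. Our starting point is that, for different
$P,Q\in\PP$ and $u,v\geq 0$, the effects $P/(1+u)$ and $Q/(1+v)$ are
coexistent exactly when $\tr PQ\leq uv$. So the coexistence of rank-one
effects already measures transition probabilities. The fact that such
probabilities add up to $1$ then yields a single identity,
\eqref{E:key} below, which forces $\phi$ to preserve them. The argument
is the same in all dimensions, finite or infinite.

We take over from \cite{MP,Molnar2} the general plan of attaching a
scalar function to each rank-one projection, deriving a functional
equation, and finishing with Wigner's theorem. The parameter
$u=(1-t)/t$ of the effect $tP$ also occurs in \cite{Molnar2}, in
logarithmic form, in the solution of the functional equation. The
shortening comes from using coexistence at the outset, in this parameter.

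Apart from basic facts on positive operators, we use only the following
classical result (see \cite{Bargmann}, or \cite{Geher} for an elementary
proof which includes nonseparable spaces).

\begin{wigner}
Let $\dim H\geq 2$ and let $P\mapsto P'$ be a bijection of $\PP$ with
$\tr P'Q'=\tr PQ$ for all $P,Q\in\PP$. Then there is a unitary or
antiunitary operator $U$ on $H$ such that $P'=UPU^*$ for all $P\in\PP$.
\end{wigner}

\section{Proofs}

For a unit vector $x$, let $P_x$ be the projection onto its span, so that
$\tr P_xP_y=|\la x,y\ra|^2$. Recall that a positive operator $T$ with
$\la Tz,z\ra=0$ satisfies $Tz=0$. This has two consequences for an effect
$A$:
\begin{gather}
A\leq P_x \Longleftrightarrow A=tP_x \text{ for some } t\in[0,1],
\label{E:below}\\
P_x\leq A \Longleftrightarrow Ax=x. \label{E:above}
\end{gather}
Indeed, if $A\leq P_x$, then $A$ vanishes on $\{x\}^\perp$ and is
therefore a multiple of $P_x$. If $P_x\leq A$, then $\la (I-A)x,x\ra=0$
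and so $Ax=x$. Conversely, $Ax=x$ gives
$A=P_x+(I-P_x)A(I-P_x)\geq P_x$.

We need two elementary lemmas. The first one is known (see \cite{BG} and
\cite[Section 2]{Semrl26}).

\begin{lemma}\label{L:order}
An effect $A$ is determined by the set of effects of rank at most one
which lie below it. Moreover, $A$ has rank at most one if and only if any
two effects below $A$ are comparable.
\end{lemma}

\begin{proof}
For a unit vector $x$, the effect $A_x=A^{1/2}P_xA^{1/2}$ lies below $A$
and its range is spanned by $A^{1/2}x$. Given $z\in H$, choose $x$ with
$P_xA^{1/2}z=A^{1/2}z$. Then $\la A_xz,z\ra=\la Az,z\ra$. So
$\la Az,z\ra$ is the maximum of $\la Bz,z\ra$ over the effects $B\leq A$
of rank at most one, which proves the first assertion.

If $A$ has rank at most one, the effects below it form a chain by
\eqref{E:below}. Otherwise $A^{1/2}x$ and $A^{1/2}y$ are linearly
independent for some $x,y$, and then $A_x$ and $A_y$ are incomparable,
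again by \eqref{E:below}.
\end{proof}

In the second lemma, the equivalence of (i) and (ii) is Moln\'ar's
observation \cite[Lemma 2]{Molnar}; its two-line proof is included. For
coexistence criteria covering all effects in dimension two, see
\cite{BS}.

\begin{lemma}\label{L:coex}
Let $P,Q\in\PP$ be different, let $u,v\geq 0$, and set $E=P/(1+u)$ and
$F=Q/(1+v)$. The following are equivalent:
\begin{itemize}
\item[(i)] $E$ and $F$ are coexistent;
\item[(ii)] $E+F\leq I$;
\item[(iii)] $\tr PQ\leq uv$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E:below}, the only effect below both $E$ and $F$ is $0$. Hence
$C=0$ in the definition of coexistence, and (i) is equivalent to (ii).

To compare (ii) and (iii), we may restrict all operators to the plane
spanned by the ranges of $P$ and $Q$, since $E$ and $F$ vanish on its
orthogonal complement. Put $s=1/(1+u)$, $t=1/(1+v)$ and $p=\tr PQ$. In a
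suitable orthonormal basis of this plane,
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}p&\sqrt{p(1-p)}\\ \sqrt{p(1-p)}&1-p\end{pmatrix}.
\]
The matrix $I-sP-tQ$ has trace $2-s-t\geq 0$, so it is positive
semidefinite exactly when its determinant is nonnegative. That
determinant is
\[
(1-s)(1-t)-stp=st(uv-p). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:order}, $\phi$ permutes the effects of rank at most one.
Hence it permutes the maximal ones among them, which are the elements of
$\PP$. Write $P'=\phi(P)$ for $P\in\PP$. Since $\phi(0)=0$, it follows
from \eqref{E:below} that $\phi$ maps $\{tP: 0<t\leq 1\}$ increasingly
onto $\{tP': 0<t\leq 1\}$. Thus there is an increasing bijection $g_P$ of
$[0,\infty)$ such that
\begin{equation}\label{E:g}
\phi\Bigl(\frac{P}{1+u}\Bigr)=\frac{P'}{1+g_P(u)} \qquad (u\geq 0).
\end{equation}
In particular, $g_P$ is continuous and $g_P(0)=0$.

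Let $P,Q\in\PP$ be different. As $\phi$ preserves coexistence,
Lemma~\ref{L:coex} gives
\begin{equation}\label{E:ineq}
\tr PQ\leq uv \Longleftrightarrow \tr P'Q'\leq g_P(u)g_Q(v)
\qquad (u,v\geq 0).
\end{equation}
Fix $u>0$. The least $v$ satisfying the left inequality is $(\tr PQ)/u$,
while the least $v$ satisfying the right one turns it into an equality.
Therefore
\begin{equation}\label{E:prod}
\tr P'Q'=g_P(u)\,g_Q\Bigl(\frac{\tr PQ}{u}\Bigr)
\qquad (P\neq Q,\ u>0).
\end{equation}

Now take orthonormal vectors $e,f$ and a number $0<p<1$. Let $Q=P_e$,
$R=P_f$, and let $P$ be the projection onto the span of either of the two
vectors
\begin{equation}\label{E:pm}
\sqrt p\,e\pm\sqrt{1-p}\,f .
\end{equation}
By \eqref{E:prod} we have $\tr Q'R'=0$. So $Q'+R'$ is a projection, and
it equals $\phi(A)$ for some effect $A\geq Q,R$. By \eqref{E:above}, $A$
fixes $e$ and $f$, hence also the vectors \eqref{E:pm}, and so $P\leq A$.
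Thus $P'\leq Q'+R'$, which gives
\[
\tr P'Q'+\tr P'R'=1 .
\]
Since $\tr PQ=p$ and $\tr PR=1-p$, formula \eqref{E:prod} turns this into
\begin{equation}\label{E:key}
g_Q\Bigl(\frac{p}{u}\Bigr)+g_R\Bigl(\frac{1-p}{u}\Bigr)
=\frac{1}{g_P(u)} \qquad (u>0).
\end{equation}

The left side of \eqref{E:key} does not depend on the sign chosen in
\eqref{E:pm}, so the two choices of $P$ have the same function $g_P$. But
any two different projections $P_x,P_y$ arise in this way: arrange that
$\la x,y\ra\geq 0$, and take
\[
e=\frac{x+y}{\|x+y\|},\qquad f=\frac{x-y}{\|x-y\|},\qquad
p=\frac{1+\la x,y\ra}{2}.
\]
Hence all the $g_P$ are one and the same function $g$. With $u=1/(a+b)$
and $p=a/(a+b)$, identity \eqref{E:key} now reads
\[
g(a)+g(b)=\frac{1}{g(1/(a+b))} \qquad (a,b>0).
\]
Letting $b\to 0$, we get $g(a)=1/g(1/a)$ for all $a>0$. This shows that
$g(1)=1$ and that the right side above is $g(a+b)$. So $g$ is additive
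and fixes the positive rationals. Being increasing, it is the identity.

Now \eqref{E:prod} says that $\tr P'Q'=\tr PQ$, an equality which is
trivial for $P=Q$. Wigner's theorem provides a unitary or antiunitary $U$
with $P'=UPU^*$ for all $P\in\PP$. By \eqref{E:g}, the order automorphism
$E\mapsto U^*\phi(E)U$ fixes every effect of rank at most one. Hence, for
any $E\in\E$, the same effects of rank at most one lie below $E$ and
below $U^*\phi(E)U$. By Lemma~\ref{L:order} these two effects are equal,
that is, $\phi(E)=UEU^*$.
\end{proof}

\begin{remark}
Coexistence was used only to obtain \eqref{E:ineq}. It is therefore
enough to assume that it is preserved, in both directions, for pairs of
rank-one effects.

The same argument proves Ludwig's theorem, including the two-dimensional
case of \cite{MP}. Indeed, if an order automorphism $\phi$ commutes with
$E\mapsto I-E$, then
\[
E+F\leq I \Longleftrightarrow \phi(E)\leq\phi(I-F)
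\Longleftrightarrow \phi(E)+\phi(F)\leq I .
\]
So \eqref{E:ineq} follows from the equivalence of (ii) and (iii) in
Lemma~\ref{L:coex}, and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bargmann}
V. Bargmann, \emph{Note on Wigner's theorem on symmetry operations},
J. Math. Phys. \textbf{5} (1964), 862--868.

\bibitem{BG}
P. Busch and S.P. Gudder, \emph{Effects as functions on projective
Hilbert space}, Lett. Math. Phys. \textbf{47} (1999), 329--337.

\bibitem{BS}
P. Busch and H.-J. Schmidt, \emph{Coexistence of qubit effects},
Quantum Inf. Process. \textbf{9} (2010), 143--169.

\bibitem{CVLL}
G. Cassinelli, E. De Vito, P.J. Lahti and A. Levrero, \emph{A theorem of
Ludwig revisited}, Found. Phys. \textbf{30} (2000).

\bibitem{Geher}
Gy.P. Geh\'er, \emph{An elementary proof for the non-bijective version of
Wigner's theorem}, Phys. Lett. A \textbf{378} (2014), 2054--2057;
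arXiv:1407.0527.

\bibitem{GS}
Gy.P. Geh\'er and P. \v Semrl, \emph{Coexistency on Hilbert space effect
algebras and a characterisation of its symmetry transformations},
Comm. Math. Phys. \textbf{379} (2020), 1077--1112; arXiv:2008.08559.

\bibitem{Kraus}
K. Kraus, \emph{States, Effects, and Operations}, Lecture Notes in
Physics 190, Springer, 1983.

\bibitem{Ludwig}
G. Ludwig, \emph{Foundations of Quantum Mechanics, Vol. I}, Springer,
1983.

\bibitem{Molnar}
L. Moln\'ar, \emph{Characterizations of the automorphisms of Hilbert
space effect algebras}, Comm. Math. Phys. \textbf{223} (2001), 437--450;
arXiv:math/0108055.

\bibitem{Molnar2}
L. Moln\'ar, \emph{A class of preservers on Hilbert space effects
including ortho-order automorphisms and sequential automorphisms},
arXiv:math/0212079 (2002).

\bibitem{MP}
L. Moln\'ar and Zs. P\'ales, \emph{${}^\perp$-order automorphisms of
Hilbert space effect algebras: the two-dimensional case},
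J. Math. Phys. \textbf{42} (2001), 1907--1912.

\bibitem{Semrl12}
P. \v Semrl, \emph{Comparability preserving maps on Hilbert space effect
algebras}, Comm. Math. Phys. \textbf{313} (2012), 375--384.

\bibitem{Semrl13}
P. \v Semrl, \emph{Symmetries of Hilbert space effect algebras},
J. London Math. Soc. \textbf{88} (2013), 417--436.

\bibitem{Semrl26}
P. \v Semrl, \emph{Order automorphisms of effect algebras},
arXiv:2602.20888 (2026).

\end{thebibliography}

\end{document}
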